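\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{\bf The eigendamage approximation of cohesive fracture:\\
a short proof in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Auer-Volkmann, Beck and Schmidt
that the one-dimensional eigendamage functionals $\Gamma$-converge to a
cohesive fracture energy. The inelastic part of the limit is written as a
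minimum over finite sets of fully open cracks. With this formula, the
volume, jump and Cantor terms are bounded from below by a single duality
argument, and a single mollification yields a recovery sequence for every
configuration of finite energy.
\end{abstract}

\section{Introduction}

A crack in a ductile bar continues to transmit force while its opening is
small. Once the opening passes a critical value, the two sides separate and
can be pulled further apart at no cost. In the variational theory of
fracture \cite{FM}, this behavior is described by energies on functions of
bounded variation which have a volume, a jump and a Cantor term. The three
terms interact under weak convergence, see \cite{BBB}.

Free discontinuity energies can be approximated by phase field models
\cite{AT,CFI}, or by the non-local functionals introduced by Braides and
Dal Maso \cite{BDM} and studied in the case of linear growth by Lussardi
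and Vitali \cite{LV}. Building on the eigenfracture scheme of \cite{SFO},
Auer-Volkmann, Beck and Schmidt \cite{ABS} proposed the \emph{eigendamage}
model, in which the non-local energy acts only on an inelastic part
$\gamma$ of the strain. They proved that in one dimension it
$\Gamma$-converges to a cohesive energy.

Their proof adapts that of \cite{LV}. For the lower bound, the
$\Gamma$-lower limit is localized and the jump term is estimated on its
own. The volume and Cantor terms require two successive modifications of
the given sequence, and the estimates are then merged by a lemma on suprema
of measures. The upper bound is first proved in $SBV^2$. It is extended by
approximating the three parts of a $BV$ function separately, after which a
truncation and a rescaling restore the $L^\infty$ constraint. An
alternative, indicated in \cite[Remark~4.6]{ABS}, is to split off the
elastic energy and quote the theorem of \cite{LV} for the rest. The recent
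extension to higher dimensions \cite{ABS2} uses the localization method and
a relaxation theorem in $BV$.

Our aim is to show that in one dimension one needs no localization, no
modification of sequences and no density or relaxation result. Up to a
constant factor, the three inelastic terms of the limit add up to
\begin{equation}\label{eq:Phi}
 \Phi(\gamma):=\min\big\{|\gamma|\big((a,b)\setminus S\big)+2\,\#S
 \colon S\subset(a,b)\text{ finite}\big\}.
\end{equation}
For the lower bound it therefore suffices to exhibit \emph{some} finite set
$S$, and it is irrelevant how this set is related to the jumps of the
limit. The points at which the non-local energy saturates will do. For the
upper bound we mollify on a scale much smaller than the interaction length.
We then bound the energy density by its saturation value near an optimal
set $S$, and by its linear branch elsewhere.

Several ingredients are known. Averaging over translated grids goes back to
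\cite[Lemma~4.2]{BDM} and is used in \cite[Lemma~4.2]{LV} and
\cite[Lemma~4.1]{ABS}. The limit points of the saturated cells appear in
\cite[Theorem~4.3 and Remark~4.4]{ABS}, where they serve to reduce the case
of unbounded displacements to the bounded one. Reading a truncated energy
as a minimum over crack sets is familiar from the weak string model
\cite{BZ,Cha}. What we add is the observation that, by \eqref{eq:Phi}, this
compactness estimate already is the sharp lower bound, together with the
direct construction of the recovery sequence. We rely only on textbook
facts, and prove the grid estimate as well. The argument is one-dimensional
and does not replace that of \cite{ABS2} in higher dimensions.

\subsection*{Outline}
Section~\ref{sec:setting} introduces the functionals and states the
results. Formula \eqref{eq:Phi} is verified in Section~\ref{sec:prelim},
and the set $S$ is constructed in Section~\ref{sec:comp}. The lower and
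upper bounds follow in Sections~\ref{sec:lower} and~\ref{sec:upper}, and
Section~\ref{sec:min} treats the energies minimized over $\gamma$. The
entire proof of the main theorem consists of Lemmas~\ref{lem:formula}
and~\ref{lem:S} and the first proof in each of Sections~\ref{sec:lower}
and~\ref{sec:upper}. The remaining arguments recover the companion results
of \cite{ABS}.

\section{Setting and main result}\label{sec:setting}

Let $\Omega=(a,b)$ be a bounded interval, $c_0>0$ and $K\in(0,\infty]$. We
write $\M(\Omega)$ for the finite signed Radon measures on $\Omega$, and we
identify $g\in L^1(\Omega)$ with the measure $g\mathcal{L}^1$. Set
\[
 f(t):=c_0\min\{t,1\},\qquad I_r(x):=(x-r,x+r),\qquad
 \ell_\eps(x):=|I_\eps(x)\cap\Omega|.
\]
The eigendamage energy of a displacement $u$ and an eigendeformation
$\gamma\in\M(\Omega)$ is
\[
 E_\eps(u,\gamma):=\int_\Omega|u'-g|^2\dd x+\frac1\eps\int_\Omega
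 f\bigg(\frac{\eps}{\ell_\eps(x)}\int_{I_\eps(x)\cap\Omega}|g|\dd t\bigg)\dd x
\]
if $u\in W^{1,1}(\Omega)$, $\norm{u}_{L^\infty}\le K$,
$\gamma=g\in L^1(\Omega)$ and $u'-g\in L^2(\Omega)$. The cohesive energy is
\begin{equation}\label{eq:E}
 E(u,\gamma):=\int_\Omega|u'-g|^2\dd x+c_0\int_\Omega|g|\dd x
 +2\sum_{x\in J_u}f\Big(\frac12|[u](x)|\Big)+c_0|D^cu|(\Omega)
\end{equation}
if $u\in BV(\Omega)$, $\norm{u}_{L^\infty}\le K$ and $\gamma=D^su+g$ with
$g\in L^1(\Omega)$ and $u'-g\in L^2(\Omega)$. In all other cases the
functionals equal $+\infty$. The notation for $BV$ functions and the flat
norm are recalled in Section~\ref{sec:prelim}. The main result is
\cite[Theorem~2.1]{ABS}:

\begin{theorem}\label{thm:main}
Let $K<\infty$ and $(u,\gamma)\in L^1(\Omega)\times\M(\Omega)$.
\begin{enumerate}
\item[\rm(i)] Whenever $u_\eps\to u$ in $L^1(\Omega)$ and
$\gamma_\eps\to\gamma$ in the flat norm,
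\[
 \liminf_{\eps\to0}E_\eps(u_\eps,\gamma_\eps)\ge E(u,\gamma).
\]
\item[\rm(ii)] There are $u_\eps\to u$ in $L^1(\Omega)$ and
$\gamma_\eps\to\gamma$ in the flat norm with
\[
 \limsup_{\eps\to0}E_\eps(u_\eps,\gamma_\eps)\le E(u,\gamma).
\]
\end{enumerate}
In other words, $E$ is the $\Gamma$-limit of $E_\eps$ for the product of
the $L^1$ and flat topologies.
\end{theorem}

\begin{remark}
The recovery sequence below also satisfies $\gamma_\eps\to\gamma$ in
$W^{-1,q}(\Omega)$ for all $1<q<\infty$, so the theorem holds for these
stronger topologies too. If $\gamma=Du$, it satisfies
$\gamma_\eps=Du_\eps$. Hence the proof also covers the one-field
functionals $E_\eps(u,Du)$, which are of the type studied in \cite{LV}.
\end{remark}

For $K=\infty$, pieces of the bar may escape to infinity. As in \cite{ABS},
let $BV_{\infty,\mathcal P}(\Omega)$ consist of those
$u\colon\Omega\to[-\infty,\infty]$ which, on each interval of some finite
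partition of $\Omega$, are either of class $BV$ or equal to one of the
constants $\pm\infty$. Let $\F(u)$ be the interior of the union of the
closed intervals of the first kind, and let
$J_u=\{x\in\Omega\colon u(x+)\ne u(x-)\}$. For such $u$, the energy $E$ is
defined with $\F(u)$ in place of $\Omega$ in \eqref{eq:E} and in the
conditions following it, except that the sum runs over all of $J_u$, with
$f(\infty)=c_0$. Convergence $(u_\eps,\gamma_\eps)\to(u,\gamma)$ now means
that, for some finite set $P$,
\begin{equation}\label{eq:conv}
 u_\eps\to u\ \text{a.e.},\qquad \gamma_\eps\to\gamma\ \text{in the flat
 norm of every open }A\Subset\F(u)\setminus P.
\end{equation}
This convergence does not detect finitely many atoms of $\gamma$. For
instance, the constant sequence $(0,0)$ converges to $(0,\delta_x)$,
although $E(0,\delta_x)=\infty$. Thus \cite[Theorem~2.3]{ABS} has to be read
modulo such atoms, which we make explicit by setting
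\[
 \overline E(u,\gamma):=\inf\{E(u,\gamma+\sigma)\colon
 \sigma\in\M(\Omega)\text{ has finite support}\}.
\]
Finite energy forces the atoms in $\F(u)$ to be the jumps of $u$. So at
most one finite value occurs in this infimum, and $\overline E=E$ wherever
$E$ is finite.

\begin{theorem}\label{thm:infty}
For $K=\infty$, the $\Gamma$-limit of $E_\eps$ with respect to
\eqref{eq:conv} is $\overline E$.
\end{theorem}

Finally, let $\tilde E_\eps(u):=\inf_\gamma E_\eps(u,\gamma)$ and
$\tilde E(u):=\inf_\gamma E(u,\gamma)$. For these energies we obtain
\cite[Corollary~2.8]{ABS}:

\begin{corollary}\label{cor:min}
The functional $\tilde E$ is the $\Gamma$-limit of $\tilde E_\eps$, for
convergence in $L^1(\Omega)$ if $K<\infty$ and for convergence a.e.\ if
$K=\infty$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Functions of bounded variation.}
We refer to \cite{AFP}. The derivative of $u\in BV(\Omega)$ splits into
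three mutually singular measures,
\[
 Du=u'+D^su=u'+\sum_{x\in J_u}[u](x)\,\delta_x+D^cu,
\]
where $[u](x)=u(x+)-u(x-)$ and the Cantor part $D^cu$ has no atoms. The
one-sided limits $u(a+)$ and $u(b-)$ exist.

\paragraph{Norms of measures.}
For $\mu\in\M(\Omega)$ and open $A\subset\Omega$ one has
\begin{equation}\label{eq:dual}
 |\mu|(A)=\sup\Big\{\int\varphi\dd\mu\colon
 \varphi\in C_c^\infty(A),\ |\varphi|\le1\Big\}.
\end{equation}
For $1\le q<\infty$ with conjugate exponent $q'$, let
$\norm{\mu}_{W^{-1,q}(A)}$ be the supremum of $\int\varphi\dd\mu$ over the
unit ball of $W^{1,q'}_0(A)$. The case $q=1$, in which the test functions
are Lipschitz and vanish on $\partial A$, is the \emph{flat norm}.
Convergence in any of these norms implies convergence of distributions.
Integration by parts, H\"older's inequality and
$\norm{\varphi}_{L^\infty}\le\norm{\varphi'}_{L^1}$ give
\begin{equation}\label{eq:norm}
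 \norm{Dv+h}_{W^{-1,q}(A)}\le\norm{v}_{L^q(A)}+(b-a)^{1/q}\norm{h}_{L^1(A)}
 \quad\text{for }v\in BV(A),\ h\in L^1(A).
\end{equation}

\paragraph{The energies.}
We always assume $\eps<\min\{1,b-a\}$, so that
$\eps\le\ell_\eps\le2\eps$ on $\Omega$. Where it is finite,
$E_\eps(u,g)=\norm{u'-g}_{L^2}^2+c_0N_\eps(g)$ with
\[
 N_\eps(g):=\int_\Omega\min\bigg\{\frac1{\ell_\eps(x)}
 \int_{I_\eps(x)\cap\Omega}|g|\dd t,\ \frac1\eps\bigg\}\dd x.
\]
The limit energy splits in the same way.

\begin{lemma}\label{lem:formula}
A pair $(u,\gamma)\in L^1(\Omega)\times\M(\Omega)$ has finite energy $E$ if
and only if $\norm{u}_{L^\infty}\le K$ and $Du=\gamma+e$ in distributions
for some $e\in L^2(\Omega)$. In this case the minimum in \eqref{eq:Phi} is
attained, and
\[
 E(u,\gamma)=\norm{e}_{L^2}^2+c_0\Phi(\gamma).
\]
\end{lemma}

\begin{proof}
The identity $Du=\gamma+e$ says exactly that $u\in BV(\Omega)$ and
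$\gamma=D^su+g$ with $g=u'-e$. Then $|\gamma|(\{x\})=|[u](x)|$ for all $x$.
Since $2f(t/2)=c_0\big(t-(t-2)_+\big)$, the last three terms of
\eqref{eq:E} add up to $c_0$ times
\[
 |\gamma|(\Omega)-\sum_{x\in\Omega}\big(|\gamma|(\{x\})-2\big)_+ .
\]
This is the least value of
$|\gamma|(\Omega\setminus S)+2\,\#S
=|\gamma|(\Omega)-\sum_{x\in S}\big(|\gamma|(\{x\})-2\big)$, attained at
the finite set $S=\{x\colon|\gamma|(\{x\})>2\}$.
\end{proof}

\section{Compactness}\label{sec:comp}

We first show that the non-local energy controls the mass of the
eigendeformation away from finitely many points, each of which costs $2$.
Subsequences are not relabeled.

\begin{lemma}\label{lem:S}
Let $g_\eps\in L^1(\Omega)$ satisfy $N_\eps(g_\eps)\to L<\infty$ along a
sequence $\eps\to0$. Then there are a subsequence and a finite set
$S\subset\Omega$ such that
\begin{equation}\label{eq:S}
 \limsup_{\eps\to0}\int_C|g_\eps|\dd x\le L-2\,\#S
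 \qquad\text{for every compact }C\subset\Omega\setminus S.
\end{equation}
\end{lemma}

\begin{proof}
Put $m_\eps(x):=\int_{I_\eps(x)\cap\Omega}|g_\eps|\dd t$. As
$\ell_\eps\le2\eps$,
\[
 N_\eps(g_\eps)\ge\frac1{2\eps}\int_\Omega\min\{m_\eps,2\}\dd x
 =\frac1{2\eps}\int_0^{2\eps}\sum_{x\in(s+2\eps\Z)\cap\Omega}
 \min\{m_\eps(x),2\}\dd s .
\]
So for one of the grids $G_\eps=(s+2\eps\Z)\cap\Omega$ the sum is at most
$N_\eps(g_\eps)$. With $S_\eps:=\{x\in G_\eps\colon m_\eps(x)\ge2\}$, this
reads
\[
 \sum_{x\in G_\eps\setminus S_\eps}m_\eps(x)+2\,\#S_\eps\le N_\eps(g_\eps).
\]
Along a subsequence, $\#S_\eps$ is constant and the points of $S_\eps$,
listed in increasing order, converge in $[a,b]$. Let $S$ be the set of
those limits which lie in $\Omega$, so that $\#S\le\#S_\eps$. If
$C\subset\Omega\setminus S$ is compact, then
$\dist(C,S_\eps\cup\{a,b\})>\eps$ for small $\eps$. The intervals
$[x-\eps,x+\eps]$ with $x\in G_\eps\setminus S_\eps$ then cover $C$, whence
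$\int_C|g_\eps|\dd x\le N_\eps(g_\eps)-2\,\#S$.
\end{proof}

The lemma also yields compactness for both ranges of $K$, cf.\
\cite[Theorems~4.2 and~4.3]{ABS}. This is not needed for
Theorem~\ref{thm:main}.

\begin{theorem}[Compactness]\label{thm:comp}
Let $E_\eps(u_\eps,g_\eps)$ be bounded along a sequence $\eps\to0$. Then
there are $u\in BV_{\infty,\mathcal P}(\Omega)$, $\gamma\in\M(\Omega)$ and
$e\in L^2(\Omega)$ with $Du=\gamma+e$ on $\F(u)$ such that, along a
subsequence, $u_\eps'-g_\eps\rightharpoonup e$ in $L^2(\Omega)$ and
$(u_\eps,g_\eps)\to(u,\gamma)$ in the sense of \eqref{eq:conv}. If
$K<\infty$, then $u\in BV(\Omega)$, $\norm{u}_{L^\infty}\le K$, and the
convergence holds in $L^q(\Omega)\times W^{-1,q}(\Omega)$ for all
$1\le q<\infty$.
\end{theorem}

\begin{proof}
Pass to a subsequence for which $e_\eps:=u_\eps'-g_\eps\rightharpoonup e$
in $L^2(\Omega)$, $N_\eps(g_\eps)\to L$ and \eqref{eq:S} holds. Then
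$\limsup_{\eps\to0}\int_C|u_\eps'|\dd x\le M:=L+\sup_\eps\norm{e_\eps}_{L^1}$
for every compact $C\subset\Omega\setminus S$.

In each component $U$ of $\Omega\setminus S$ fix a point $z$. We may assume
that $u_\eps(z)\to\alpha_U\in[-\infty,\infty]$. On $U$ put $w_\eps:=u_\eps$
if $\alpha_U$ is finite, and $w_\eps:=u_\eps-u_\eps(z)$ otherwise. By
Helly's selection theorem and a diagonal argument, a subsequence of
$w_\eps$ converges pointwise and locally boundedly on $\Omega\setminus S$
to a function $w$ with variation at most $M$ on each $U$. Hence
$w\in BV(\Omega)$, and $u_\eps\to u$ on $\Omega\setminus S$, where $u:=w$
on $U$ if $\alpha_U$ is finite and $u:=\alpha_U$ otherwise.

Set $\gamma:=Dw-e$. The functions $h_\eps(x):=\int_a^x(e_\eps-e)\dd t$ tend
to zero pointwise and boundedly, and $g_\eps-\gamma=D(w_\eps-w-h_\eps)$ on
every open $A\Subset\Omega\setminus S$. By \eqref{eq:norm} and dominated
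convergence, $g_\eps\to\gamma$ in $W^{-1,q}(A)$. If $K<\infty$, then
$w_\eps=u_\eps\to u$ boundedly a.e.\ in $\Omega$, and the same argument
applies with $A=\Omega$.
\end{proof}

\section{Estimate from below}\label{sec:lower}

The set from Lemma~\ref{lem:S} is a competitor in \eqref{eq:Phi}, and this
is all that the lower bound requires.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)}]
We may assume that the lower limit is finite, and pass to a sequence of
bounded energy along which it is a limit. Then
$\gamma_\eps=g_\eps\in L^1(\Omega)$ and $\norm{u}_{L^\infty}\le K$. Along a
further subsequence, $u_\eps'-g_\eps\rightharpoonup e$ in $L^2(\Omega)$,
$N_\eps(g_\eps)\to L$, and \eqref{eq:S} holds for some finite set $S$.
Passing to the limit in distributions gives $Du=\gamma+e$. For
$\varphi\in C_c^\infty(\Omega\setminus S)$ with $|\varphi|\le1$, we obtain
from \eqref{eq:S}
\begin{equation}\label{eq:test}
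 \int\varphi\dd\gamma=\lim_{\eps\to0}\int\varphi\,g_\eps\dd x\le L-2\,\#S.
\end{equation}
By \eqref{eq:dual}, it follows that
$\Phi(\gamma)\le|\gamma|(\Omega\setminus S)+2\,\#S\le L$.
Lemma~\ref{lem:formula} and the weak lower semicontinuity of the $L^2$ norm
now give
\[
 E(u,\gamma)\le\norm{e}_{L^2}^2+c_0L
 \le\lim_{\eps\to0}E_\eps(u_\eps,\gamma_\eps).\qedhere
\]
\end{proof}

For $K=\infty$, let $u\in BV_{\infty,\mathcal P}(\Omega)$ and let
$Z:=J_u\setminus\F(u)$ be the finite set of its infinite jumps, each of
which costs $2c_0$. By Lemma~\ref{lem:formula} on the components of
$\F(u)$, the energy is finite exactly if $Du=\gamma+e$ on $\F(u)$ with
$e\in L^2(\F(u))$, and then
\begin{equation}\label{eq:Einf}
 E(u,\gamma)=\norm{e}_{L^2(\F(u))}^2+c_0\min\big\{
 |\gamma|(\F(u)\setminus S)+2\,\#S\colon
 Z\subset S\subset\Omega,\ S\text{ finite}\big\}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:infty}]
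Pass again to a sequence of bounded energy realizing the lower limit.
Theorem~\ref{thm:comp} provides a subsequence with a limit
$(u,\hat\gamma)$; in particular $u\in BV_{\infty,\mathcal P}(\Omega)$. Let
$e$, $L$ and $S$ be as in its proof. On each component of
$\Omega\setminus S$ the function $u$ is of class $BV$ or an infinite
constant, so $Z\subset S$. Moreover, \eqref{eq:test} holds for $\hat\gamma$
and gives $|\hat\gamma|(\Omega\setminus S)+2\,\#S\le L$. By
\eqref{eq:Einf}, $E(u,\hat\gamma)\le\lim E_\eps(u_\eps,\gamma_\eps)$.
Finally, $\gamma$ and $\hat\gamma$ agree on $\F(u)$ outside a finite set,
by uniqueness of distributional limits. Hence
$\overline E(u,\gamma)\le E(u,\hat\gamma)$.
\end{proof}

\section{Estimate from above}\label{sec:upper}

Convolution preserves both the bound $|u|\le K$ and the linear relation
$Du=\gamma+e$. It can therefore be applied directly to any pair of finite
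energy.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(ii)}]
We may assume $E(u,\gamma)<\infty$, so that $Du=\gamma+e$ with
$e\in L^2(\Omega)$. Extend $u$ to $\R$ by the constants $u(a+)$ and
$u(b-)$, and extend $\gamma$ and $e$ by zero. Then $Du=\gamma+e$ on $\R$.
Let $\rho_\eps\ge0$ be a smooth function with integral $1$ and support in
$(-\eps^2,\eps^2)$, and define on $\Omega$
\[
 u_\eps:=u*\rho_\eps,\qquad \gamma_\eps=g_\eps:=\gamma*\rho_\eps .
\]
These functions are smooth up to the boundary, $|u_\eps|\le K$,
$u_\eps\to u$ in $L^q(\Omega)$ for $1\le q<\infty$, and
$e_\eps:=u_\eps'-g_\eps=e*\rho_\eps\to e$ in $L^2(\Omega)$. By
\eqref{eq:norm}, $\gamma_\eps-\gamma=D(u_\eps-u)-(e_\eps-e)$ tends to zero
in each $W^{-1,q}(\Omega)$, including the flat norm. By
Lemma~\ref{lem:formula}, it remains to show that for every finite
$S\subset\Omega$
\begin{equation}\label{eq:up}
 \limsup_{\eps\to0}N_\eps(g_\eps)\le2\,\#S+\mu(\Omega),
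 \qquad\text{where }\mu(B):=|\gamma|(B\setminus S).
\end{equation}

Let $r:=\eps+\eps^2$. The set $\{x\colon\dist(x,S)<r\}$ has measure at most
$2r\,\#S$, and there we bound the integrand of $N_\eps$ by $1/\eps$. For
all other $x\in\Omega$ we use
\[
 \int_{I_\eps(x)\cap\Omega}|g_\eps|\dd t\le|\gamma|(I_r(x))=\mu(I_r(x)).
\]
With Fubini's theorem this gives
\[
 N_\eps(g_\eps)\le\frac{2r}{\eps}\,\#S
 +\int_\Omega\frac{\mu(I_r(x))}{\ell_\eps(x)}\dd x
 =2(1+\eps)\,\#S+\int_\Omega k_\eps\dd\mu,
\]
where $k_\eps(y):=\int_{I_r(y)\cap\Omega}\ell_\eps(x)^{-1}\dd x$. Since
$\ell_\eps\ge\eps$, we have $k_\eps\le4$. Moreover, $k_\eps(y)=1+\eps$ as
soon as $\dist(y,\{a,b\})\ge r+\eps$. Dominated convergence yields
\eqref{eq:up}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:infty}]
Changing finitely many atoms of $\gamma$ does not affect \eqref{eq:conv},
so we may assume $\overline E(u,\gamma)=E(u,\gamma)<\infty$. Take $e$ and a
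minimizing set $S\supset Z$ from \eqref{eq:Einf}, and set $e=0$ outside
$\F(u)$. Let $v_\eps\in BV(\Omega)$ arise from $u$ by replacing the values
$\pm\infty$ with $\pm1/\eps$. Define $(u_\eps,g_\eps)$ by extending and
mollifying the pair $(v_\eps,Dv_\eps-e)$ as above. Then $u_\eps\to u$ a.e.\
in $\Omega$ and in $L^1_{\rm loc}(\F(u))$, and
$u_\eps'-g_\eps=e*\rho_\eps\to e$ in $L^2(\Omega)$. So \eqref{eq:conv}
follows from \eqref{eq:norm}. Since $Z\subset S$, the measure
\[
 \mu(B):=|Dv_\eps-e|(B\setminus S)=|\gamma|\big((B\cap\F(u))\setminus S\big)
\]
does not depend on $\eps$. The proof of \eqref{eq:up} thus applies
unchanged, and \eqref{eq:Einf} gives the claim.
\end{proof}

\section{$\Gamma$-convergence of the minimal energies}\label{sec:min}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Let $u_\eps\to u$, and suppose that $\tilde E_\eps(u_\eps)$ has a finite
limit along some sequence. Choose $\gamma_\eps$ with
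$E_\eps(u_\eps,\gamma_\eps)\le\tilde E_\eps(u_\eps)+\eps$. By
Theorem~\ref{thm:comp}, a subsequence of $(u_\eps,\gamma_\eps)$ converges
to a pair $(u,\gamma)$. Both $E(u,\gamma)$ and $\overline E(u,\gamma)$ are
at least $\tilde E(u)$, so Section~\ref{sec:lower} gives
$\lim\tilde E_\eps(u_\eps)\ge\tilde E(u)$.

Conversely, let $\tilde E(u)<\infty$. The bounded function
$e:=\max\{-c_0/2,\min\{u',c_0/2\}\}$ minimizes $e^2+c_0|u'-e|$ pointwise.
Hence $\tilde E(u)=E(u,\gamma)$ if $\gamma=Du-e$ on $\F(u)$. As
$\tilde E_\eps(u_\eps)\le E_\eps(u_\eps,\gamma_\eps)$, the first component
of a recovery sequence for $(u,\gamma)$ is a recovery sequence for $u$.
\end{proof}

\end{document}
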